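\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{mydef}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\RD}{\mathbb{R}^d}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ent}{\mathscr{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\De}{\mathrm{d}}
\newcommand{\ETI}{\mathbf{ETI}}

\title{The entropic Talagrand inequality and reverse hypercontractivity: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Conforti and Ripani showed that the entropic Talagrand inequalities are equivalent to a form of reverse hypercontractivity. We give a short, self-contained proof of this theorem, valid for any Markov kernel. The coupling that the inequality calls for is obtained as the limit of a Cauchy sequence in $L^2$, so that no separation, minimax or compactness theorem is involved. The characterizations through the Hamilton-Jacobi-Bellman semigroup and through dimension-free concentration follow as corollaries.
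\end{abstract}

\tableofcontents

\section{Introduction and main result}

Schr\"odinger \cite{Schr} asked how a large system of independent diffusing particles is most likely to pass from one prescribed distribution $\mu$ to another one $\nu$. The answer is given by an entropy minimization over the couplings of $\mu$ and $\nu$, whose value $\cT(\mu,\nu)$ is a noisy counterpart of the quadratic transport cost. Talagrand's inequality \cite{Tal} bounds the quadratic cost by the relative entropy with respect to an equilibrium measure $m$. Its analogue for $\cT$, which first appeared in \cite{Con}, has the form
\begin{equation}\label{eq:intro}
\cT(\mu,\nu)\le C\,\ent(\mu|m)+C'\,\ent(\nu|m).
\end{equation}
The central result of Conforti and Ripani \cite[Thm.~2.1]{CR} identifies \eqref{eq:intro} with the reverse hypercontractive estimate $\|Pf\|_q\ge\|f\|_p$, $q\le0\le p$, for the transition operator $P$ of the particles. This article gives a simpler proof of that result, restated as Theorem~\ref{thm:main} below.

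The difficulty is to go from an estimate on functions to the existence of a coupling. In \cite{CR} this step is delegated to the Kantorovich duality for the entropic cost. That formula has been established by stochastic control \cite{MT}, by abstract convex duality \cite{GLR,GRST}, and from the structure of the optimal coupling \cite{GT,Nutz}. The same equivalence is known in information theory. It was obtained on finite spaces in \cite{Kam,BN}. On Polish spaces it is part of the work of Liu, Courtade, Cuff and Verd\'u \cite{LCCV}, which relies on Legendre-Fenchel duality, the Riesz representation theorem and Prokhorov's theorem; see also \cite{Yu}.

Here we minimize $\int e^{\varphi(x)+\psi(y)}\,\De R$, where $R$ is the reference measure, over centered functions $\varphi,\psi$. Reverse hypercontractivity keeps the infimum away from zero. By the parallelogram law, the integrands converge along any minimizing sequence. A single first variation then shows both that the normalized limit has the right marginals and that it has the right entropy. This is Lemma~\ref{lem:coupling}, which replaces the duality theorem and is proved in full. The only tools are Jensen's inequality, monotone convergence and the completeness of $L^2$.

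The ideas behind the lemma come from the theory of information projections. Csisz\'ar \cite{Cs} used a parallelogram identity to show that entropy minimizing sequences are Cauchy. Csisz\'ar and Mat\'u\v{s} developed the dual picture, for families of densities stable under geometric means \cite{CM03}, and showed that a generalized maximum likelihood estimate exists whenever the likelihood is bounded, also in infinite dimension \cite{CM06}. Lemma~\ref{lem:coupling} should be regarded as an instance of their principle, and its statement is not new. What we contribute is the short direct argument and its use for \eqref{eq:intro}. Convergence along dual optimizing sequences is also studied in \cite{BG}, where it is derived after the existence of optimal potentials; we never need such potentials. The remaining ingredient, the passage between norms and entropies through Gibbs' inequality, is classical \cite{BoG} and is used in \cite{CR,LCCV} as well.

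\subsubsection*{Organization of the article}
The rest of Section~1 fixes the notation and constructs the coupling. Section~\ref{sec:rh} completes the proof of the main theorem. Section~\ref{sec:other}, which that proof does not use, derives the two other characterizations given in \cite{CR}. The appendix recalls the proof of Gibbs' inequality.

\subsection{The Schr\"odinger problem and its cost}

The setting is that of \cite{CR}. Let $m(\De x)=e^{-2U(x)}\De x$ be a probability measure on $\RD$ and let $\ve>0$. We consider the stationary reversible Langevin dynamics
\[
\De X_t=-\ve\nabla U(X_t)\,\De t+\sqrt{\ve}\,\De B_t,\qquad X_0\sim m,
\]
which is assumed to have a weak solution, and we denote by $(P^\ve_t)_{t\ge0}$ its semigroup. Once $\ve$ and $t$ are fixed, we write $P=P^\ve_t$, we call $r(x,\De y)$ the kernel of $P$, and we let
\[
R(\De x\,\De y)=m(\De x)\,r(x,\De y)
\]
be the law of $(X_0,X_t)$. The \emph{entropic transportation cost} between $\mu,\nu\in\cP(\RD)$ is
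\[
\cT(\mu,\nu)=\inf\{\ent(\pi|R):\ \pi\in\Pi(\mu,\nu)\}.
\]
Here $\Pi(\mu,\nu)$ is the set of couplings, and $\ent(\sigma|\gamma)$ equals $\int\log\frac{\De\sigma}{\De\gamma}\,\De\sigma$ if $\sigma\ll\gamma$ and $+\infty$ otherwise. For measurable $f>0$ we put
\[
\|f\|_p=\Big(\int f^p\,\De m\Big)^{1/p}\quad(p\neq0),\qquad \|f\|_0=\exp\int\log f\,\De m,
\]
the latter whenever the integral exists in $[-\infty,+\infty]$. Throughout, $1/0=+\infty$ and $\infty\cdot0=0$.

Gibbs' inequality states that, for probability measures $\sigma,\gamma$ and bounded measurable $u$,
\begin{equation}\label{eq:gibbs}
\log\int e^u\,\De\gamma\ \ge\ \int u\,\De\sigma-\ent(\sigma|\gamma),\qquad\text{with equality for }\sigma\propto e^u\gamma .
\end{equation}
If $\log f$ is bounded and $q\le0\le p$, the choices $u=p\log f$ and $u=q\log f$ give
\begin{align}
\log\|f\|_p&\ \ge\ \int\log f\,\De\nu-\frac1p\,\ent(\nu|m),&&\text{with equality for }\nu\propto f^p m,\label{eq:p}\\
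\log\|f\|_q&\ \le\ \int\log f\,\De\mu+\frac1{|q|}\,\ent(\mu|m),&&\text{with equality for }\mu\propto f^q m.\label{eq:q}
\end{align}
For a zero exponent these hold by our conventions, since the entropy term is then infinite unless the measure is $m$.

\subsection{Construction of a coupling}

We write $(\varphi\oplus\psi)(x,y)=\varphi(x)+\psi(y)$.

\begin{lemma}\label{lem:coupling}
Let $\mu,\nu\in\cP(\RD)$, consider the vector space
\[
V=\Big\{\varphi\oplus\psi:\ \varphi,\psi\in C_b(\RD),\ \int\varphi\,\De\mu=\int\psi\,\De\nu=0\Big\},
\]
and set $z=\inf_{h\in V}\int e^h\,\De R$. If $z>0$, there is $\pi\in\Pi(\mu,\nu)$ with $\ent(\pi|R)\le-\log z$.
\end{lemma}

\begin{proof}
Choose $h_n\in V$ with $\int e^{h_n}\De R\to z$. Since $(h_n+h_k)/2\in V$,
\[
\int\big(e^{h_n/2}-e^{h_k/2}\big)^2\De R\ \le\ \int e^{h_n}\De R+\int e^{h_k}\De R-2z\ \xrightarrow[n,k\to\infty]{}\ 0 .
\]
Thus $e^{h_n/2}$ converges in $L^2(R)$, and $e^{h_n}$ converges in $L^1(R)$ to some $w\ge0$ with $\int w\,\De R=z$. Let $\pi$ be the probability measure $z^{-1}wR$.

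Fix $g\in V$ and put $u=g-\log w$, which is finite $\pi$-almost everywhere. For $0<\tau<1$ we have $(1-\tau)h_n+\tau g\in V$, so that
\[
z\ \le\ \lim_{n}\int e^{(1-\tau)h_n+\tau g}\,\De R\ =\ \int w^{1-\tau}e^{\tau g}\,\De R\ =\ z\int e^{\tau u}\,\De\pi .
\]
The limit is justified because $g$ is bounded and, by Jensen's inequality,
\[
\int\big|e^{(1-\tau)h_n}-w^{1-\tau}\big|\,\De R\le\int|e^{h_n}-w|^{1-\tau}\,\De R\le\|e^{h_n}-w\|_{L^1(R)}^{1-\tau}.
\]
Hence $\int\tau^{-1}(e^{\tau u}-1)\,\De\pi\ge0$. As $\tau\downarrow0$ the integrand decreases to $u$. It is bounded above by $e^u$, and $\int e^u\De\pi\le z^{-1}\int e^g\De R<\infty$. Monotone convergence gives $\int u\,\De\pi\ge0$, that is,
\begin{equation}\label{eq:variation}
\ent(\pi|R)\ \le\ -\log z+\int g\,\De\pi\qquad\text{for all }g\in V .
\end{equation}
Taking $g=0$ gives the entropy bound. Moreover, \eqref{eq:variation} shows that the linear form $g\mapsto\int g\,\De\pi$ is bounded below on $V$. It therefore vanishes on $V$, which means that the marginals of $\pi$ are $\mu$ and $\nu$.
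\end{proof}

\section{The entropic Talagrand inequality and its equivalent forms}

Fix $\lambda,\ve>0$ and set $\theta(s)=1/(1-e^{-\lambda\ve s})$, so that $\theta(0)=+\infty$.

\begin{mydef}[\cite{Con,CR}]
Let $0\le s\le t$. The measure $m$ satisfies $\ETI(\lambda,\ve,s,t)$ if
\[
\forall\mu,\nu\in\cP(\RD),\qquad \cT(\mu,\nu)\le\theta(s)\,\ent(\mu|m)+\theta(t-s)\,\ent(\nu|m).
\]
It satisfies $\ETI(\lambda,\ve,t)$ if $\cT(\mu,m)\le\theta(t)\,\ent(\mu|m)$ for all $\mu\in\cP(\RD)$.
\end{mydef}

\subsection{Reverse hypercontractivity}\label{sec:rh}

To $s\in[0,t]$ we attach the exponents
\begin{equation}\label{eq:exponents}
p=1-e^{-\lambda\ve(t-s)},\quad q=1-e^{\lambda\ve s},\qquad\text{so that}\qquad\theta(s)=1+\frac1{|q|},\quad\theta(t-s)=\frac1p .
\end{equation}
As $s$ runs over $[0,t]$, the pair $(p,q)$ runs over exactly the pairs in (ii) below. The inverse map is $s=(\lambda\ve)^{-1}\log(1-q)$.

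\begin{theorem}[{\cite[Thm.~2.1]{CR}}]\label{thm:main}
For $t\ge0$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $m$ satisfies $\ETI(\lambda,\ve,s,t)$ for every $s\in[0,t]$.
\item For every $(p,q)\in[0,1)\times(-\infty,0]$ with $\frac{q-1}{p-1}=e^{\lambda\ve t}$ and every $f>0$,
\begin{equation}\label{eq:rh}
\|P^\ve_tf\|_q\ge\|f\|_p .
\end{equation}
\end{enumerate}
More precisely, for each single $s\in[0,t]$, $\ETI(\lambda,\ve,s,t)$ is equivalent to \eqref{eq:rh} with the exponents \eqref{eq:exponents}, and it is enough to check \eqref{eq:rh} when $\log f\in C_b(\RD)$.
\end{theorem}

\begin{proof}
Fix $s$, and let $K(\mu,\nu)=\big(1+\frac1{|q|}\big)\ent(\mu|m)+\frac1p\ent(\nu|m)$ be the right-hand side of $\ETI(\lambda,\ve,s,t)$.

\smallskip
\emph{From \eqref{eq:rh} to $\ETI$.} Take $\mu,\nu$ with $K(\mu,\nu)<\infty$. Let $\varphi,\psi\in C_b(\RD)$ satisfy $\int\varphi\,\De\mu=\int\psi\,\De\nu=0$, and put $f=e^\psi$. Applying \eqref{eq:gibbs}, \eqref{eq:q}, \eqref{eq:rh} and \eqref{eq:p} in turn,
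\begin{align*}
\log\int e^{\varphi\oplus\psi}\,\De R=\log\int e^\varphi\,Pf\,\De m
&\ge\int\log Pf\,\De\mu-\ent(\mu|m)\\
&\ge\log\|Pf\|_q-\Big(1+\frac1{|q|}\Big)\ent(\mu|m)\\
&\ge\log\|f\|_p-\Big(1+\frac1{|q|}\Big)\ent(\mu|m)\ \ge\ -K(\mu,\nu).
\end{align*}
So $z\ge e^{-K(\mu,\nu)}$ in Lemma~\ref{lem:coupling}, and $\cT(\mu,\nu)\le K(\mu,\nu)$.

\smallskip
\emph{From $\ETI$ to \eqref{eq:rh}.} Suppose first that $\log f$ is bounded. Choose $\nu\propto f^pm$ and $\mu\propto(Pf)^qm$, for which $K(\mu,\nu)<\infty$. The bounded function
\[
u(x,y)=\log\frac{\De\mu}{\De m}(x)+\log f(y)-\log Pf(x)
\]
satisfies $\int e^u\,\De R=1$. By \eqref{eq:gibbs} and the equality cases of \eqref{eq:p} and \eqref{eq:q}, every $\pi\in\Pi(\mu,\nu)$ obeys
\[
\ent(\pi|R)\ \ge\ \int u\,\De\pi\ =\ K(\mu,\nu)+\log\|f\|_p-\log\|Pf\|_q .
\]
Since $\cT(\mu,\nu)\le K(\mu,\nu)$, this gives \eqref{eq:rh}. For a general $f>0$, apply this to $\min(f,n)+\delta$. Letting $\delta\downarrow0$ gives $\|Pf\|_q\ge\|P\min(f,n)\|_q\ge\|\min(f,n)\|_p$, and we then let $n\uparrow\infty$. Both limits hold by monotone convergence.
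\end{proof}

\begin{remark}
No property of the Langevin dynamics was used. With bounded measurable functions in place of $C_b(\RD)$, the same proof shows that $\cT\le K$ is equivalent to $\|Pf\|_q\ge\|f\|_p$ for any Markov kernel on any probability space and any $q\le0\le p$.
\end{remark}

\subsection{The Hamilton-Jacobi-Bellman semigroup and concentration}\label{sec:other}

The Hamilton-Jacobi-Bellman semigroup is $Q^\ve_t\varphi=-\ve\log P^\ve_te^{-\varphi/\ve}$. Its contraction properties are the endpoint cases of Theorem~\ref{thm:main}.

\begin{cor}[{\cite[Thm.~2.2]{CR}}]
Let $t>0$ and $C=\ve(\theta(t)-1)$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $m$ satisfies $\ETI(\lambda,\ve,t)$.
\item $\displaystyle\int\exp\Big(-\frac{\varphi}{\ve\theta(t)}\Big)\De m\le\exp\Big(-\frac1{\ve\theta(t)}\int Q^\ve_t\varphi\,\De m\Big)$ for all $\varphi\in C_b(\RD)$.
\item $\displaystyle\int\exp\big(Q^{\ve/C}_{Ct}\psi\big)\,\De m\le\exp\Big(\int\psi\,\De m\Big)$ for all $\psi\in C_b(\RD)$.
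\end{enumerate}
\end{cor}

\begin{proof}
Statement (i) is $\ETI(\lambda,\ve,s,t)$ with $s=t$. By reversibility $\cT$ is symmetric, so it is also the case $s=0$. For $s=0$ we have $(p,q)=(1/\theta(t),0)$, and \eqref{eq:rh} with $f=e^{-\varphi/\ve}$ is (ii). For $s=t$ we have $(p,q)=(0,-\ve/C)$, and \eqref{eq:rh} with $f=e^{-C\psi/\ve}$ is (iii), because $P^{\ve/C}_{Ct}=P^\ve_t$.
\end{proof}

Next, let $m^n$ and $P_n$ be the $n$-fold products of $m$ and $P$, and let $Q_n\Phi=-\ve\log P_ne^{-\Phi/\ve}$. For a Borel set $A\subset(\RD)^n$ put $A_u=\{P_n\mathbf 1_A\ge e^{-u}\}$. We take $0<s<t$, so that the exponents in the next statement are finite. The proof combines the usual tensorization of reverse hypercontractivity \cite{Bor} with a tensor power argument as in \cite{Goz,GRST}.

\begin{cor}[{\cite[Thm.~2.3]{CR}}]
Let $0<s<t$, $a=\theta(s)-1$ and $b=\theta(t-s)$. The following statements are equivalent.
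\begin{enumerate}[(i)]
\item $m$ satisfies $\ETI(\lambda,\ve,s,t)$.
\item $m^n(A_u^c)^a\,m^n(A)^b\le e^{-u}$ for all $n\ge1$, all Borel sets $A\subset(\RD)^n$ and all $u\ge0$.
\item $m^n(Q_n\Phi>u)^{\ve a}\,m^n(\Phi\le v)^{\ve b}\le e^{v-u}$ for all $n\ge1$, all non-negative $\Phi\in C_b((\RD)^n)$ and all $u>v$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:exponents}, $a=1/|q|$ and $b=1/p$, with $q<0<p<1$.

(i)$\Rightarrow$(ii). We first show by induction that $\|P_nF\|_q\ge\|F\|_p$ whenever $\log F$ is bounded, the case $n=1$ being Theorem~\ref{thm:main}. For $y\in(\RD)^{n-1}$ set $N(y)=\|F(\cdot,y)\|_p$. For $x\in(\RD)^{n-1}$, \eqref{eq:rh} in the first variable and the reverse Minkowski inequality (valid as $0<p<1$) give
\[
\|P_nF(\cdot,x)\|_q\ \ge\ \Big\|\int F(\cdot,y)\,r^{\otimes(n-1)}(x,\De y)\Big\|_p\ \ge\ P_{n-1}N(x).
\]
Taking the $q$-norm in $x$ yields $\|P_nF\|_q\ge\|P_{n-1}N\|_q\ge\|N\|_p=\|F\|_p$. Now choose $F=\mathbf 1_A+\delta$. Then $\|F\|_p\ge m^n(A)^b$ and $m^n(A_u^c)^a\,\|P_nF\|_q\le e^{-u}+\delta$, and (ii) follows as $\delta\downarrow0$.

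(ii)$\Rightarrow$(iii). For $A=\{\Phi\le v\}$ we have $P_ne^{-\Phi/\ve}\ge e^{-v/\ve}P_n\mathbf 1_A$. Hence $\{Q_n\Phi>u\}\subset A_{(u-v)/\ve}^c$, and it remains to raise (ii) to the power $\ve$.

(iii)$\Rightarrow$(i). By Theorem~\ref{thm:main} and homogeneity, it suffices to prove \eqref{eq:rh} for $f=e^{-\varphi/\ve}$ with $\varphi$ continuous and $0\le\varphi\le M$, $M$ an integer. Let $\Phi(x)=\sum_{i=1}^n\varphi(x_i)$, so that $Q_n\Phi(x)=\sum_{i=1}^nQ^\ve_t\varphi(x_i)$. Both functions take their values in the union of the $L=nM+1$ intervals $(k-1,k]$, $0\le k\le nM$. Bounding each integral below by $L$ times the largest contribution of one interval, we find integers $u,v$ such that
\begin{align*}
\|f\|_p^{np}&=\int e^{-p\Phi/\ve}\,\De m^n\le L\,e^{-p(v-1)/\ve}\,m^n(\Phi\le v),\\
\|Pf\|_q^{nq}&=\int e^{|q|Q_n\Phi/\ve}\,\De m^n\le L\,e^{|q|(u+1)/\ve}\,m^n(Q_n\Phi>u).
\end{align*}
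Raise these to the powers $b$ and $a$ respectively, multiply, and use (iii), which is trivially true if $u\le v$. This gives $(\|f\|_p/\|Pf\|_q)^n\le(nM+1)^{a+b}e^{2/\ve}$ for all $n$, whence $\|f\|_p\le\|Pf\|_q$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Gibbs' inequality \eqref{eq:gibbs}]
Let $\gamma_u$ be the probability measure proportional to $e^u\gamma$. Since $\log\frac{\De\gamma_u}{\De\gamma}=u-\log\int e^u\De\gamma$ is bounded,
\[
\ent(\sigma|\gamma_u)=\ent(\sigma|\gamma)-\int u\,\De\sigma+\log\int e^u\,\De\gamma .
\]
The left-hand side is non-negative by Jensen's inequality, and it vanishes exactly when $\sigma=\gamma_u$.
\end{proof}

\end{document}
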